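# A short proof of the prime decomposition theorem for tuples of closed operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niemiec proved that every finite tuple of closed densely defined operators, in a Hilbert space of any dimension, is an essentially unique continuous direct sum of multiples of prime tuples. We give a short proof of the full theorem from textbook facts on von Neumann algebras. Countable multiplicities are sums of traces, and uncountable multiplicities are Hilbert space dimensions. We also obtain short proofs of the other four main theorems of Niemiec's memoir.

## 1. Introduction

### Previous results and what is new

Ernest [E] developed a central decomposition and a multiplicity theory for bounded operators on separable spaces. Niemiec [N1] removed both restrictions and treated tuples. His memoir culminates in the Prime Decomposition Theorem, Theorem 22.14 in the arXiv version of May 2011, whose numbering I use. He later simplified the decomposition in the finite type I case [N2]. I know of no other proof of the full theorem.

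Cardinal-valued dimension theory for von Neumann algebras goes back to Griffin [G] and Tomiyama [To]. It was developed further by Sherman [S] and by Goodearl and Wehrung [GW].

The proof in [N1] has two stages. The first builds a dimension theory from "steering projections", a Griffin–Tomiyama decomposition and Sherman's lattice theorem. The second compares the central decompositions of different tuples on the non-standard Borel space of unitary equivalence classes. It uses the Effros Borel structure, a Borel ratio function for factor tuples, and a theory of "regularity measures".

**What is new here is the proof, which uses none of this machinery.** Two short lemmas (Lemmas 2 and 3) give every tuple a multiplicity function relative to one fixed tuple $T$. We then disintegrate $T$ alone. Every other tuple is a direct sum of parts of $T$, and projections in the commutant of $T$ supply all the measurable fields we need.

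The ingredients have classical sources. Theorem 4 is a form of Tomiyama's dimension function, proved here directly. Lemma 2 uses the Riesz refinement of two series, and Lemma 3 uses the usual exhaustion argument of multiplicity theory. The bounded transform and the use of a maximal disjoint family are as in [N1]. No result of the papers cited above is assumed.

Sections 2–5 prove the theorem, and Section 6 treats the other main theorems of [N1]. The appendix checks that our measure-theoretic definitions are equivalent to the original ones.

### Definitions

Fix $N\ge1$. A *tuple* $A$ is an $N$-tuple of closed densely defined operators in a common complex Hilbert space, whose dimension is written $\dim A$. Equality of tuples means unitary equivalence. A *part* is a restriction to a reducing subspace, and $\kappa A$ is the direct sum of $\kappa$ copies of $A$. Write

- $A\le B$ if $A$ is a part of $B$;
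- $A\perp B$ (*disjoint*) if they have no common nonzero part;
- $A\le^s B$ if $B=A\oplus C$ with $A\perp C$;
- $A\ll B$ if $A\le\kappa B$ for some cardinal $\kappa$.

Following [N1], a tuple $A$ is

- *multiplicity free* if $2B\le A$ implies $B=0$;
- *minimal* if $A\ll B$ implies $A\le B$;
- a *hereditary idempotent* if $2B=B$ for all $B\le A$;
- *semiminimal* if it is disjoint from all minimal tuples and, whenever $A\ll B$, it is the sum of pairwise disjoint tuples $A_n\le nB$, $n\ge1$.

A nonzero tuple $A$ is

- an *atom* if it is irreducible;
- a *fractal* if it is not an atom and equals each of its nonzero parts;
- a *semiprime* if it is not a finite multiple of an atom or fractal, and each nonzero $B\le A$ satisfies $A\le nB$ for some finite $n$.

We call tuples of these last three kinds *primes*.

Let $J_{\rm I}$ be the largest multiplicity free tuple and $J_{\rm III}$ the largest minimal hereditary idempotent. Let $J_{\rm II}$ be the largest tuple $\aleph_0S$ with $S$ semiminimal. For semiminimal $S$ and real $t\ge0$, put
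$$tS=\sup\{B:\ nB=kS\text{ for some integers }n\ge1,\ k\ge0\text{ with }k/n\le t\}.$$
The existence of these objects is proved in Section 4.

A *space* is a disjoint union $X=\bigsqcup_sX_s$ of any set of standard Borel probability spaces. A subset is measurable, or null, if its intersection with each $X_s$ is. It is *standard* if it is measurable, nonnull, and essentially contained in countably many $X_s$. All statements about sets and functions are modulo null sets. A direct integral over $X$ is the direct sum of the integrals over the $X_s$.

Let $\mathbb V$ consist of $[0,\infty)$ followed by the infinite cardinals, with the natural arithmetic. A divergent real series has sum $\aleph_0$. Given a measurable partition $X=X_{\rm I}\cup X_{\rm II}\cup X_{\rm III}$, call $f:X\to\mathbb V$ *admissible* if

- it is measurable and takes only countably many infinite values on each $X_s$;
- its values on $X_{\rm I}$ are cardinals, and its values on $X_{\rm III}$ are zero or infinite.

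Put $s(f)=\{f\ne0\}$. Countable sums of admissible functions are admissible. Indeed, on $X_s$ the infinite values of the summands form a countable well-ordered set. Each uncountable value of the sum is the supremum of one of its countably many initial segments.

A *covering* is a measurable field of primes $(P_x)_{x\in X}$ which is *regular*: the tuples $T_E=\int_E^\oplus P_x$ satisfy $T_E\perp T_F$ whenever $E\cap F=\varnothing$. Let $X_{\rm I},X_{\rm II},X_{\rm III}$ be the sets where $P_x$ is an atom, a semiprime, or a fractal. For admissible $f$ put
$$\langle f\rangle=\int^\oplus_{\{0<f\le\aleph_0\}}f(x)P_x\ \oplus\ \bigoplus_{\kappa>\aleph_0}\kappa\,T_{\{f=\kappa\}}.$$
This is Niemiec's $\boxplus_x f(x)\odot P_x$. We shall prove that it is well defined. The covering is *full* if every tuple has this form.

**Prime Decomposition Theorem.**

**(I)** *Full coverings exist. For each semiminimal $S$ with $\aleph_0S=J_{\rm II}$, there is one with $\int_X^\oplus P_x=J_{\rm I}\oplus S\oplus J_{\rm III}$.*

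**(II)** *Let $(X^1,P^1)$ and $(X^2,P^2)$ be full coverings. There are a bijection $\tau$ between conull subsets of $X^1$ and $X^2$, preserving measurable and null sets in both directions, and a measurable $u:X^1\to(0,\infty)$, equal to $1$ off $X^1_{\rm II}$, such that*
$$P^2_{\tau(x)}=u(x)P^1_x.$$
*For admissible $f$ on $X^2$, the function $(f\circ\tau)u$ is admissible and $\langle f\rangle_2=\langle(f\circ\tau)u\rangle_1$.*

**(III)** *For a full covering, $\langle\sum_nf_n\rangle=\bigoplus_n\langle f_n\rangle$ for every sequence of admissible functions. If $A=\langle f\rangle$ and $B=\langle g\rangle$, then:*

- (a) $A=B\iff f=g$;
- (b) $A\le B\iff f\le g$;
- (c) $A\le^sB\iff f=1_Eg$ *for some measurable* $E$;
- (d) $A\ll B\iff s(f)\subset s(g)$;
- (e) $A\perp B\iff fg=0$;
- (f) $\kappa A=\langle\kappa f\rangle$ *for every cardinal* $\kappa$;
- (g) *$A$ is semiminimal iff $s(f)\subset X_{\rm II}$ and $f<\aleph_0$, and then $tA=\langle tf\rangle$ for all real $t\ge0$;*
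- (h) *$A$ is nonzero and separable iff $s(f)$ is standard and $f\le\aleph_0$.*

## 2. Tools

### The bounded transform

Put $b(A)=A(1+|A|)^{-1}$. By polar decomposition and the spectral theorem, $b$ is a bijection from closed densely defined operators onto contractions $C$ with $(C^*C)^n\to0$ strongly. This condition on $C$ is Borel, and a decomposable contraction satisfies it iff almost every fibre does. As in [N1], measurability of fields is defined through $b$.

The graph of $b^{-1}(C)$ is the range of $\xi\mapsto((1-|C|)\xi,C\xi)$, a map bounded below by an absolute constant. Hence $b$ and $b^{-1}$ respect unitary equivalence, direct sums and direct integrals. In particular, they preserve reducing subspaces. We apply $b$ to tuples coordinatewise.

An *intertwiner* $A\to B$ is a bounded operator $V$ with $Vb(A_j)=b(B_j)V$ and $Vb(A_j)^*=b(B_j)^*V$ for all $j$. The self-intertwiners of $A$ form a von Neumann algebra $A'$. The parts of $A$ are the restrictions $A|p$ to projections $p\in A'$. We have $(A|p)'=pA'p$, and $A|p=A|q$ iff $p\sim q$ in $A'$.

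By polar decomposition, $A\perp B$ iff every intertwiner $A\to B$ is zero. Thus disjointness passes to direct sums, and $p$ is central iff $A|p\perp A|(1-p)$. Moreover,
$$A\ll B\iff\text{no nonzero part of $A$ is disjoint from $B$}\iff A=\bigoplus_iB|p_i\tag{1}$$
for some nonzero projections $p_i\in B'$. To get the third condition from the second, take a maximal orthogonal family of nonzero parts of $A$ that are also parts of $B$. The other implications are immediate. The sum has at most $\dim A$ terms.

### Textbook facts

We use the following facts about a von Neumann algebra $M$ [KR, §5.5 and Chapters 6 and 8; Ta, Chapter V].

**(V1)** If $p\precsim q\precsim p$, then $p\sim q$. For any projections $p,q$, there is a central projection $z$ with $zp\precsim zq$ and $(1-z)q\precsim(1-z)p$. The algebra splits into types ${\rm I}_n$, ${\rm II}_1$, ${\rm II}_\infty$, III. Types I, II, III pass to corners and amplifications, and the centre of $pMp$ is $pZ(M)$.

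**(V2)** A finite $M$ has a faithful normal centre-valued trace, and $p\sim q$ iff $\operatorname{tr}p=\operatorname{tr}q$. The element $\operatorname{tr}p$ is a norm limit of convex combinations of unitary conjugates of $p$. In type ${\rm II}_1$, every central $h$ with $0\le h\le\operatorname{tr}p$ is the trace of a subprojection of $p$.

**(V3)** If $M$ has type III and acts on a separable space, every projection $p$ is equivalent to its central support $c(p)$. Also, $1$ is a sum of infinitely many projections equivalent to $1$.

In Section 5 we use reduction theory over standard probability spaces [D, Chapter 8; KR, Chapter 14; Ta, §§IV.8, V.6]. It applies to tuples through $b$.

**(R1)** Every nonzero separable tuple is a direct integral of nonzero tuples whose diagonal algebra is the centre of its commutant.

**(R2)** Suppose the diagonal algebra of $T=\int^\oplus P_x$ lies in the centre of $T'$. Then $T'=\int^\oplus P_x'$. The diagonal algebra is the whole centre iff almost every $P_x'$ is a factor. If $T'$ has type ${\rm I}_n$ ($n\le\infty$), ${\rm II}_1$, ${\rm II}_\infty$ or III, so does almost every $P_x'$.

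**(R3)** Two direct integrals over the same space are equivalent by a unitary respecting the diagonal operators iff their fibres are equivalent almost everywhere.

**(R4)** An isomorphism of the Boolean algebras of Borel sets modulo null sets is induced by a Borel isomorphism between conull sets [K, §15].

### Ideals

An *ideal* is a nonempty class of tuples closed under parts and arbitrary direct sums. For example, $\{A:A\ll B\}$ is the *ideal of $B$*. Let $\mathcal I^\perp$ be the ideal of tuples disjoint from every member of $\mathcal I$.

**Lemma 1.** *For every ideal $\mathcal I$ and tuple $A$, there is a unique projection $e_A\in A'$ with $A|e_A\in\mathcal I$ and $A|(1-e_A)\in\mathcal I^\perp$. Every intertwiner $V:A\to B$ satisfies $Ve_A=e_BV$.*

*Proof.* Take the sum of a maximal orthogonal family of nonzero projections $p$ with $A|p\in\mathcal I$. For any $e_A,e_B$ with the stated property, $(1-e_B)Ve_A$ and $e_BV(1-e_A)$ intertwine disjoint tuples, so they vanish. This gives $Ve_A=e_BV$. Taking $V=1$ gives uniqueness. ∎

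## 3. The multiplicity function

A *block* is a nonzero separable tuple whose commutant is abelian, of type ${\rm II}_1$, or of type III. A *unit* is a direct sum $T=\bigoplus_sT_s$ of pairwise disjoint blocks.

Identify the centre of $T_s'$ with $L^\infty(X_s)$, where $X_s$ is a standard probability space. Then $T'$ has centre $L^\infty(X)$, where $X=\bigsqcup_sX_s$. The three kinds of block partition $X$ into $X_{\rm I},X_{\rm II},X_{\rm III}$.

A tuple $A\ll T$ is a part of some $\kappa T$, whose commutant $T'\,\bar\otimes\,B(\ell^2(\kappa))$ also has centre $L^\infty(X)$. Cutting $A$ by $1_E$ gives a part $A_E$. This is the part given by Lemma 1 for the ideal of $T_E$, so it does not depend on the embedding. By (V1), for any $A,B\ll T$ there is a measurable $F$ with
$$A_F\le B_F,\qquad B_{X\setminus F}\le A_{X\setminus F}.\tag{2}$$

In the next two lemmas $T$ is a block. For a projection $p\in T'$, put $d(p)=\operatorname{tr}p$ if $T'$ is finite, and $d(p)=\aleph_0c(p)$ in type III. This is an admissible function on $X$.

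**Lemma 2.** *For sequences of projections in $T'$,*
$$\bigoplus_nT|p_n=\bigoplus_kT|q_k\iff\sum_nd(p_n)=\sum_kd(q_k).$$
*Every admissible $f\le\aleph_0$ has the form $\sum_nd(p_n)$.*

*Proof.* Suppose $T'$ is finite. A unitary equivalence is a matrix $(v_{kn})$ over $T'$ with $\sum_kv_{kn}^*v_{kn}=p_n$ and $\sum_nv_{kn}v_{kn}^*=q_k$. Taking traces and summing proves the forward implication.

Conversely, at each $x$ lay intervals $I_n(x)$ of lengths $d(p_n)(x)$ end to end, starting at $0$. Do the same with intervals $K_k(x)$ of lengths $d(q_k)(x)$. The two families tile the same interval or half-line. Their overlap lengths $h_{nk}=|I_n\cap K_k|$ are measurable and satisfy
$$\sum_kh_{nk}=d(p_n),\qquad\sum_nh_{nk}=d(q_k).$$
In the abelian case the $h_{nk}$ take only the values $0$ and $1$. In either case we can, by (V2), successively cut off subprojections to obtain
$$p_n=\sum_kp_{nk},\qquad q_k=\sum_nq_{nk},\qquad d(p_{nk})=d(q_{nk})=h_{nk}.$$
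Nothing is left over, since the remainders have trace zero. Now $p_{nk}\sim q_{nk}$, and we add these equivalences. For the last assertion, choose $p_n$ with $d(p_n)=\min(1,(f-n)_+)$, $n\ge0$.

In type III, (V3) lets us replace the $p_n$ by equivalent orthogonal projections. Their sum is equivalent to $z=\bigvee_nc(p_n)$. So $\bigoplus_nT|p_n=T|z$, while $\sum_nd(p_n)=\aleph_0z$. Equivalent central projections are equal, and both assertions follow. ∎

For $A\ll T$, call a nonnull set $E$ *homogeneous* if $\dim A_F=\dim A_E$ for every nonnull $F\subset E$.

**Lemma 3.** *The space $X$ has a countable partition into homogeneous sets. If $E$ is homogeneous and $\kappa=\dim A_E$ is uncountable, then $A_E=\kappa T_E$.*

*Proof.* Inside any nonnull set, a nonnull subset $E$ minimising the cardinal $\dim A_E$ is homogeneous. So a maximal disjoint family of homogeneous sets, which is countable, covers $X$.

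Take a maximal orthogonal family of copies of $T_E$ in $A_E$. Then $A_E=\lambda T_E\oplus R$ with $T_E\not\le R$. By (2), $R_F\le T_F$ for some nonnull $F\subset E$. Hence
$$\kappa=\dim A_F\le(\lambda+1)\aleph_0,$$
so $\lambda\ge\kappa$ and $\kappa T_E\le A_E$. The reverse inequality follows from (1), and (V1) gives equality. ∎

**Theorem 4.** *Let $T$ be a unit. There is a bijection $A\mapsto m_A$ from the ideal of $T$ onto the admissible functions on $X$ such that*
$$m_{A_E}=1_Em_A,\qquad m_{\bigoplus_nA_n}=\sum_nm_{A_n},\qquad m_{\kappa A}=\kappa m_A$$
*for all measurable $E$, sequences $(A_n)$ and cardinals $\kappa$. On each block, $m_{T|p}=d(p)$. For standard $E$ and infinite $\lambda$,*
$$\dim A_E\le\lambda\iff m_A\le\lambda\text{ on }E.\tag{3}$$

*Proof.* Since $A=\bigoplus_sA_{X_s}$, we may assume $T$ is a block. Take the partition from Lemma 3. On each piece where $A$ has uncountable dimension, let $m_A$ be that dimension. Over the union of the other pieces $A$ is separable, so by (1) it is a countable sum $\bigoplus_nT|p_n$. There put $m_A=\sum_nd(p_n)$.

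Property (3) is immediate. Together with Lemma 2, it shows that $m_A$ is independent of all choices and that $m_{A_E}=1_Em_A$. Lemmas 2 and 3 show that $m_A$ determines $A$. To realise an admissible $f$, use Lemma 2 on $\{f\le\aleph_0\}$ and add $\kappa T_{\{f=\kappa\}}$ for each uncountable value $\kappa$.

Let $A=\bigoplus_nA_n$ and $f=\sum_nm_{A_n}$. For infinite $\lambda$, (3) gives
$$m_A\le\lambda\text{ on }E\iff\dim(A_n)_E\le\lambda\text{ for all }n\iff f\le\lambda\text{ on }E.$$
Both functions have only countably many infinite values, so they agree on $\{f>\aleph_0\}$. On the remaining set all the tuples are separable, and we concatenate their sequences of projections. This proves additivity, and hence the formula for $m_{\kappa A}$ when $\kappa$ is countable.

For uncountable $\kappa$, use $\dim(\kappa A)_E=\kappa\dim A_E$. By (3), $m_{\kappa A}=\max(\kappa,m_A)$ on $s(m_A)$. Both $m_{\kappa A}$ and $\kappa m_A$ vanish elsewhere. ∎

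**Corollary 5.** *Statements (a)–(e) and (h) hold for $A,B\ll T$ with $f=m_A$ and $g=m_B$.*

*Proof.* Statement (a) is injectivity. We have $A\le B$ iff $g=f+h$ for some admissible $h$. If $f\le g$, take $h=g-f$ where $g$ is finite and $h=g$ elsewhere. This proves (b). Then (d) follows from $m_{\kappa B}=\kappa g$, and (e) follows because $\min(f,g)$ is admissible. Additivity and (e) give (c). Finally, (h) follows from (3) and $A=\bigoplus_sA_{X_s}$. ∎

## 4. Full units and the special tuples

Call a unit $T$ *full* if $A\ll T$ for every tuple $A$.

**Lemma 6.** *Every family of pairwise disjoint blocks extends to one whose sum is a full unit.*

*Proof.* Up to equivalence, the blocks form a set. Extend the family to a maximal one, with sum $T$. If $T$ is not full, (1) gives a nonzero $A\perp T$. Passing to the reducing subspace generated by one vector, we may assume $A$ is separable. By the type decomposition, some nonzero corner $pA'p$ is abelian, of type ${\rm II}_1$, or of type III. Then $A|p$ is a block disjoint from $T$, a contradiction. ∎

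Fix a full unit and write $m=m_A$. Theorem 4 and Corollary 5 translate the definitions of Section 1 as follows.

| $A$ is | exactly when |
|---|---|
| multiplicity free | $m\le1_{X_{\rm I}}$ |
| minimal | $m\le1_{X_{\rm I}}+\aleph_01_{X_{\rm III}}$ |
| a hereditary idempotent | $s(m)\subset X_{\rm III}$ |
| semiminimal | $s(m)\subset X_{\rm II}$ and $m<\aleph_0$ |
| an atom | $m=1_{\{x\}}$ with $x\in X_{\rm I}$ |
| a semiprime | $m=t1_{\{x\}}$ with $x\in X_{\rm II}$ and $0<t<\aleph_0$ |
| a fractal | $m=\aleph_01_{\{x\}}$ with $x\in X_{\rm III}$ |

Here $x$ is a point of positive measure.

The first three rows hold because the least positive admissible value is $1$ on $X_{\rm I}$ and $\aleph_0$ on $X_{\rm III}$, while all positive reals are allowed on $X_{\rm II}$.

For the fourth row, being disjoint from all minimal tuples means $s(m)\subset X_{\rm II}$. If $m$ is finite and $A\ll B$, partition $X$ according to the least $n\ge1$ with $m\le nm_B$. Conversely, taking $m_B=1_{X_{\rm II}}$ forces $m$ to be finite.

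The support of a prime cannot split into two nonnull sets, so it is a point. At one point, the last three rows are immediate from the definitions.

Consequently $J_{\rm I},J_{\rm II},J_{\rm III}$ exist, with multiplicities $1_{X_{\rm I}}$, $\aleph_01_{X_{\rm II}}$, $\aleph_01_{X_{\rm III}}$. For semiminimal $S$, the tuple $tS$ exists and has multiplicity $tm_S$. Multiplicities are defined block by block, so Lemma 6 shows that this formula and the table hold for every unit.

We can also read off the commutant. Since $A'$ is a corner of $(\kappa T)'$, its centre is $L^\infty(s(m))$, and it has type $i$ over $X_i$. It is finite iff $A=A\oplus C$ forces $C=0$, that is, iff $m<\aleph_0$. Therefore:

> **(4)** Atoms, semiprimes and fractals are exactly the blocks whose commutants are, respectively, $\mathbb C$, a ${\rm II}_1$ factor, and a type III factor.

In particular, a prime $P$ is a unit over a one-point space. For every admissible value $t$, the tuple $tP$ has multiplicity $t$ relative to $P$.

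## 5. Proof of the Prime Decomposition Theorem

**Proposition 7.** *The integral $T$ of a covering is a unit with centre $L^\infty(X)$, and every unit arises in this way. For admissible $f$, the tuple $\langle f\rangle$ is well defined and has multiplicity $f$ relative to $T$.*

*Proof.* Regularity says exactly that the diagonal projections are central in $T'$. By (4) and (R2), the diagonal algebra of a covering is therefore the whole centre. Split each $X_s$ according to the type decomposition of $T'$. By (4) and (R2) again, only types ${\rm I}_1$, ${\rm II}_1$ and III occur, over $X_{\rm I}$, $X_{\rm II}$ and $X_{\rm III}$ respectively. So these sets are measurable and $T$ is a unit. Conversely, (R1), (R2) and (4), applied to each block, turn a unit into a covering.

For the last assertion we may assume $T$ is a block. The terms $\kappa T_{\{f=\kappa\}}$ have the required multiplicity, so we may also assume $f\le\aleph_0$.

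Let $p=\int^\oplus p(x)$ be a projection in $T'$, and let $d_x$ be the function $d$ of the block $P_x$. Then
$$d_x(p(x))=d(p)(x)\quad\text{almost everywhere.}\tag{5}$$
In type III this holds because $c(p)$ is the indicator of $\{x:p(x)\ne0\}$. In the finite case, disintegrate a sequence of averages from (V2). It shows that the scalar $d(p)(x)$ is a norm limit of convex combinations of unitary conjugates of $p(x)$ in $P_x'$. Applying the trace of $P_x'$ gives (5).

By Lemma 2, write $f=\sum_nd(p_n)$. The field
$$Q_x=\bigoplus_nP_x|p_n(x)$$
is measurable. By (5), $Q_x$ has multiplicity $f(x)$ relative to $P_x$, so $Q_x=f(x)P_x$. Its integral is $\bigoplus_nT|p_n$, which has multiplicity $f$. By (R3), every other measurable choice of representatives has the same integral. ∎

Thus $f\mapsto\langle f\rangle$ is the inverse of $A\mapsto m_A$, and a covering is full iff its unit is full. Also, $\langle1_Ef\rangle\perp\langle1_Ff\rangle$ for disjoint $E,F$, which is the regularity implicit in the symbol $\boxplus$.

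**Proof of (III).** Combine Proposition 7 with Theorem 4, Corollary 5 and Section 4.

**Proof of (I).** Lemma 6 gives a full unit, and hence a full covering. Let $S$ be as in (I). Relative to that unit, $J_{\rm I}\oplus S\oplus J_{\rm III}$ has multiplicity $1$ on $X_{\rm I}$, finite positive multiplicity on $X_{\rm II}$, and multiplicity $\aleph_0$ on $X_{\rm III}$. By (h) and Section 4, its parts over the $X_s$ are blocks. By (d), it is a full unit. Apply Proposition 7.

**Proof of (II).** Let $T^1,T^2$ be the two units. For either unit, (d) identifies the measurable sets modulo null sets with the tuples modulo the relation $A\ll B\ll A$. So there is a Boolean isomorphism $\theta$ with
$$T^1_E\ll T^2_{\theta E}\ll T^1_E.$$

The nonnull sets $X^1_s\cap\theta^{-1}X^2_t$ split each $X^1_s$ into countably many pieces, and their images do the same for each $X^2_t$. Apply (R4) to each pair of corresponding pieces, and let $\tau$ be the union of the resulting maps. Replacing a measure by an equivalent one does not change a direct integral. We may therefore work on one standard space, with $\tau$ and $\theta$ the identity.

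Let $u$ be the multiplicity of $T^2$ relative to $T^1$. By (d) and (h), $0<u\le\aleph_0$. Proposition 7 gives
$$\int^\oplus P_x^2=\int^\oplus u(x)P_x^1.$$
On both sides, $1_E$ is the projection of Lemma 1 for the ideal of $T^1_E$. By that lemma, any unitary equivalence respects the diagonal operators. Hence (R3) gives $P_x^2=u(x)P_x^1$.

Both fibres are primes. By the table, they are of the same kind, $u=1$ on $X_{\rm I}$, and $u$ is finite on $X_{\rm II}$. On $X_{\rm III}$ we have $\aleph_0P^1_x=P^1_x$, so we reset $u$ to $1$ there.

Finally, if $f$ is admissible, so is $fu$. Over $\{f\le\aleph_0\}$, the fields defining $\langle f\rangle_2$ and $\langle fu\rangle_1$ have equivalent fibres, and (R3) applies. Over $E=\{f=\kappa\}$ with $\kappa$ uncountable, we have $\kappa T^2_E=\kappa T^1_E$ by Theorem 4. This completes the proof. ∎

## 6. The other main theorems of the memoir

None of these proofs uses direct integrals.

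**Corollary 8** ([N1, Theorems 5.1 and 5.2]). *Given ideals $\mathcal I_1,\dots,\mathcal I_k$, the space of a tuple $A$ splits uniquely into orthogonal reducing subspaces $H_\delta$, $\delta\in\{0,1\}^k$, such that $A|H_\delta$ lies in $\mathcal I_j$ when $\delta_j=0$ and in $\mathcal I_j^\perp$ when $\delta_j=1$. Their projections are central in $A'$. For $k=1$, $H_0$ is the largest reducing subspace on which $A$ lies in $\mathcal I_1$.*

*Proof.* Let $e_j$ be the projection of Lemma 1 for $\mathcal I_j$. Taking $V\in A'$ shows that it is central. Taking $V$ to be the inclusion of a part in $\mathcal I_j$ shows that it is largest. The products of the projections $e_j$ or $1-e_j$ give the decomposition. In any such decomposition, the projections with $\delta_j=0$ sum to $e_j$ by Lemma 1. This proves uniqueness. ∎

From now on fix a full unit $T=J_{\rm I}\oplus S\oplus J_{\rm III}$, and put $J=J_{\rm I}\oplus J_{\rm II}\oplus J_{\rm III}$. Let $(i,\alpha)$ range over the pairs consisting of a type $i$ and a cardinal $\alpha$, with finite $\alpha$ restricted to $0,1$ in type II and to $0$ in type III.

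**Corollary 9** ([N1, Theorem 11.1]). *For each $A$ there are unique pairwise disjoint tuples $G^i_\alpha$ and a unique semiminimal $R$ such that*
$$J_i=\bigoplus_\alpha G^i_\alpha,\qquad G^{\rm II}_1=\aleph_0R,\qquad A=R\oplus\bigoplus_{(i,\alpha)\ne({\rm II},1)}\alpha G^i_\alpha.$$
*Moreover, $R=A\wedge G_1^{\rm II}$. The tuple $G_1^{\rm II}$ is the largest $B\le J_{\rm II}$ with $B\ll A$ and $\aleph_0C\not\le A$ for all nonzero $C\le B$. Every other $G^i_\alpha$ is the largest $B\le J_i$ with $\alpha B\le A$ and $\alpha^+C\not\le A$ for all nonzero $C\le B$.*

*Proof.* Put $E_1^{\rm II}=X_{\rm II}\cap\{0<m_A<\aleph_0\}$, and otherwise $E^i_\alpha=X_i\cap\{m_A=\alpha\}$. Multiplicities add over arbitrary disjoint sums, because only countably many terms are nonzero over each $X_s$. So the displayed equations hold exactly when $G^i_\alpha=J_{E^i_\alpha}$ and $R=A_{E_1^{\rm II}}$. The formula for $R$ follows from (b). The conditions on $B\le J_i$ say exactly that $s(m_B)\subset E^i_\alpha$. ∎

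Write the centre of $J'$ as $L^\infty(X)=C(\Omega)$. Measurable sets correspond to clopen sets, and $X_i$ corresponds to $\Omega_i$. Give the initial segments $[0,\gamma]$ of $\mathbb V$ their compact order topology. Let $\Lambda(\Omega)$ consist of the continuous functions $\Omega\to\mathbb V$ whose values are cardinals on $\Omega_{\rm I}$, and zero or infinite on $\Omega_{\rm III}$.

Infinite sums in $\Lambda(\Omega)$ mean suprema of finite partial sums. For infinite $\kappa$, the multiple $\kappa v$ means $\max(\kappa,v)$ on the clopen support $\overline{\{v\ne0\}}$ and $0$ elsewhere. This is the continuous version of the pointwise product, which can be discontinuous.

**Corollary 10** ([N1, Theorem 15.2]). *Every nonempty set of tuples has an infimum and a supremum. There is an order isomorphism $\Phi$ from the tuples onto $\Lambda(\Omega)$ which preserves supports, cardinal multiples, countable sums and disjoint sums, and sends $J_{\rm I},S,J_{\rm III}$ to $1_{\Omega_{\rm I}},1_{\Omega_{\rm II}},\aleph_01_{\Omega_{\rm III}}$.*

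*It is the only map with these three values which does not enlarge supports and respects cardinal multiples, disjoint sums, and countable sums with semiminimal total.*

*Proof.* Consider a nonempty set of admissible functions and a nonnull $E\subset X_s$. If some member is finite on a nonnull subset of $E$, the usual essential infimum exists there. Otherwise, take the least cardinal that some member assumes on a nonnull subset of $E$. On that subset, this member is the infimum. Exhaustion gives an infimum on all of $X$. A supremum is the infimum of the upper bounds below a large cardinal.

For admissible $f\le\gamma$, composition with $f$ is a unital $*$-homomorphism $C([0,\gamma])\to C(\Omega)$. It is induced by a continuous $\hat f:\Omega\to[0,\gamma]$. Where $f$ is bounded by a real number, $\hat f$ is its Gelfand transform. Where $f$ is constant, $\hat f$ is the same constant. The corresponding clopen sets have dense union. Hence $f\mapsto\hat f$ is an order embedding into $\Lambda(\Omega)$ preserving addition, supports and multiples.

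To see that it is onto, let $v\in\Lambda(\Omega)$. Every nonempty clopen set $U$ contains one on which $v$ is bounded by a real number or is constant. This is clear if $v$ has a finite value on $U$. Otherwise its least value $\kappa$ on $U$ is taken throughout the open set $U\cap\{v<\kappa^+\}$. Exhaust each block by such sets and glue the corresponding measurable functions. The result $f$ satisfies $\hat f=v$ on a dense set, hence everywhere.

Put $\Phi(A)=\hat m_A$. Countable sums and disjoint sums of tuples are suprema of their finite partial sums, so $\Phi$ preserves them.

For uniqueness, supports and the equation $T=T_E\oplus T_{X\setminus E}$ determine the map on each $T_E$. Multiples then determine it on $\kappa T_E$ and $(k/n)S_E$. Every finite nonnegative measurable function is a series of rational multiples of indicators, so the map is determined on semiminimal tuples. Corollary 9 finishes the proof. ∎

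**Corollary 11** ([N1, Theorem 23.4]). *Let $\Psi$ be a bijection between two ideals, possibly for different $N$, with $\Psi(A\oplus B)=\Psi(A)\oplus\Psi(B)$. Then $\Psi$ preserves arbitrary direct sums, all notions defined from them, and $\aleph_0\cdot\dim$.*

*Proof.* The map preserves $0$ and $\le$. Hence it preserves suprema, $\perp$, $\le^s$, countable sums, disjoint sums and, by (1), $\ll$.

It also preserves separability. Indeed, by (h), $A$ is separable iff it has no uncountable family of pairwise disjoint nonzero parts and $A\le\aleph_0B$ whenever $A\ll B\ll A$.

Let $R$ be separable and $\kappa$ uncountable. By Theorem 4, $\kappa R$ is the least $B$ with $R\ll B\ll R$ such that no nonzero $C\le^sB$ satisfies $C\le\lambda R$ with $\lambda<\kappa$. Transfinite induction gives $\Psi(\kappa R)=\kappa\Psi(R)$.

Every tuple is a sum of separable ones, so it suffices to treat $A=\bigoplus_iA_i$ with each $A_i$ separable. Since disjoint sums are preserved, we may assume $A=A_E$ with $E\subset X_s$ homogeneous. If $A$ is separable, only countably many terms are nonzero and we are done.

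Otherwise $A=\kappa T_E$, and each nonzero $C\le^sT_E$ fails to be disjoint from exactly $\kappa$ of the $A_i$. This property survives $\Psi$. Thus $\bigoplus_i\Psi(A_i)$ has the same support as $\Psi(T_E)$, and has dimension $\kappa$ over each nonnull subset of it. By (3), it equals $\kappa\Psi(T_E)=\Psi(A)$.

Counting nonzero separable summands now shows that $\aleph_0\cdot\dim$ is preserved. ∎

## Appendix. Agreement with the original definitions

Our spaces are, up to null sets, the "multi-standard measurable spaces with nullity" of [N1]. The two meanings of "standard set" agree, because a $\sigma$-finite measure space has no uncountable disjoint family of nonnull sets.

Two other definitions need checking. The arguments adapt ideas from [N1, §§18–21]. We use these facts about standard Borel spaces [K, §§14, 15, 18]:

- A set is Borel if both it and its complement are analytic.
- A countable separating family of Borel sets generates the Borel structure and identifies the space with a Borel subset of $\{0,1\}^{\mathbb N}$.
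- A Borel surjection onto a standard probability space has a Borel section off a null set.

### Cardinal-valued functions

Niemiec requires only that $f$ be Borel for the order topology off a null set. Such an $f$ has countably many infinite values on each $X_s$.

Otherwise, by taking successor positions among these values, choose a set $D$ of $\aleph_1$ values isolated in $f(X_s)$. Every subset of $D$ has Borel preimage. Let $g$ map $D$ bijectively onto a non-analytic subset of $\mathbb R$, for instance a subset of a Bernstein set. Then $g\circ f$ is a Borel function on $f^{-1}(D)$ with non-analytic range, which is impossible.

### Regular fields

Let $\mathcal R$ be the standard Borel space of concrete tuples on $\mathbb C,\mathbb C^2,\dots,\ell^2$. A set of equivalence classes is *measurable* if its preimage in $\mathcal R$ is Borel.

A *test* is a sequence $(q_n)$ of noncommutative $*$-polynomials having norm at most $1$ on all $N$-tuples of contractions. It has *value* $\varepsilon\in\{0,1\}$ at $B$ if $q_n(b(B))\to\varepsilon1$ $*$-strongly. By approximation we may use coefficients in $\mathbb Q+i\mathbb Q$, so tests form a Polish space. A *measurable domain* is a measurable set of classes on which countably many tests have values and separate points.

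Niemiec defines coverings by this condition: on each standard set, after removing a null set, $x\mapsto[P_x]$ is a Borel isomorphism onto a measurable domain. We show that it is equivalent to having a regular measurable field of representatives. Regularity can be checked on the sets $X_s\cup X_t$, so assume $X$ is standard.

**The condition implies regularity.** The preimage of the domain in $\mathcal R$ is Borel and maps onto $X$ by a Borel map. A section gives measurable representatives $P_x$. The values of the tests at $P_x$ are the indicators of Borel sets $E_k$ separating the points of $X$. By dominated convergence, $1_{E_k}$ lies in the von Neumann algebra generated by $b(T)$, where $T=\int^\oplus P_x$. So it is central in $T'$. The $E_k$ generate the Borel sets, and the field is regular.

**Regularity implies the condition.** For separable $B$, every central projection of $B'$ is the $*$-strong limit of some test evaluated at $b(B)$. This follows from Kaplansky's density theorem, since the open unit ball of the universal $C^*$-algebra of $N$ contractions maps onto the open unit ball of each quotient.

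Apply this to $T$ and the indicators of separating Borel sets $E_k$. After passing to subsequences and removing a null set, we have tests with values $1_{E_k}(x)$ at $P_x$. Use these values to regard $X$ as a Borel subset of $\{0,1\}^{\mathbb N}$.

Let $Y\subset\mathcal R$ consist of the tuples $B$ at which all these tests have values, and whose sequence of values $r(B)$ lies in $X$. Both $Y$ and $r$ are Borel and invariant under unitary equivalence, and $r(P_x)=x$. It suffices to show that
$$Y_0=\{B\in Y:B\text{ is equivalent to }P_{r(B)}\}$$
is Borel. For then $\{[P_x]:x\in E\}$ has the Borel preimage $Y_0\cap r^{-1}(E)$ for every Borel $E$.

The set $Y_0$ is analytic. Put $P=P_{r(B)}$. By Theorem 4 for the block $P$, a tuple $B\in Y$ lies outside $Y_0$ iff one of the following holds:

1. $r(B)\notin X_{\rm III}$, and $(n+1)B\le nP$ or $(n+1)P\le nB$ for some $n\ge1$;
2. $B\not\ll P$.

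The first condition asserts the existence of an isometric intertwiner, so it is analytic. The second holds iff some test has value $0$ at $P$ but does not have value $0$ at $B$. Indeed, value $0$ passes to multiples and parts. Conversely, if $B\not\ll P$, approximate the nonzero central projection $1-e_{P\oplus B}$ given by Lemma 1 for the ideal of $P$.

So the second condition is analytic too. Hence $Y\setminus Y_0$ is analytic, and $Y_0$ is Borel. ∎
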